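\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ind}[1]{\mathbbm{1}\left[{#1}\right]}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Uniform}{\mathrm{Uniform}}
\newcommand{\Poisson}{\mathrm{Poisson}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Levy}{L\'{e}vy}
\newcommand{\Update}{\textsf{Update}}
\newcommand{\Sample}{\textsf{Sample}}
\newcommand{\ReplicaSampler}{\textsf{ReplicaSampler}}
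\newcommand{\ParetoSampler}{\textsf{ParetoSampler}}
\algtext*{EndIf}

\begin{document}

\title{Perfect Samplers for Incremental Streams\\ without \Levy{} Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$G$-sample} of a vector $\x\in\R_+^n$ is an index $v$ drawn with probability proportional to $G(\x(v))$. Pettie and Wang showed how to draw exact $G$-samples from a stream of positive updates whenever
\[
G(z)=c\ind{z>0}+\gamma_0z+\int_0^\infty(1-e^{-rz})\,\nu(dr).
\]
Two words of memory suffice if $G$ is known in advance, and $O(\log n)$ words suffice w.h.p.\ if $G$ is named at query time. Their proofs take a \Levy{} process with Laplace exponent $G$ from the \Levy-Khintchine theorem and invert it.

\medskip

We prove both results from two textbook facts about exponential random variables.
\begin{itemize}
\item For the two-word sampler there is nothing to invert. The tail of $\nu$, evaluated at an exponential variable, is an unbiased estimate of the integral above, and repeating the estimate at the points of a Poisson process turns it into an exact sampler.
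\item The universal sampler follows from the two-word sampler, because the many exponential variables used by the latter can be traded for one.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A vector $\x\in\R_+^n$ starts at zero and grows through a sequence of operations of one kind.
\begin{itemize}
\item[] $\Update(v,\Delta)$ : Add $\Delta>0$ to the coordinate $\x(v)$.
\end{itemize}
For a weight function $G:\R_+\to\R_+$, write $G(\x)=\sum_{v\in[n]}G(\x(v))$.

\begin{definition}[Exact $G$-samplers]
A sketch is an \emph{exact $G$-sampler} if, after any prefix of the stream with $G(\x)>0$, it reports an index $v_*$ with $\pr(v_*=v)=G(\x(v))/G(\x)$ for every $v\in[n]$. In the terminology of~\cite{JWZ22}, it is \emph{truly perfect} and never fails.
\end{definition}

We adopt the model of Pettie and Wang~\cite{PW25}. The stream is fixed in advance, a word holds an index or a real number, and a random oracle supplies independent hash values $H(v)\sim\Uniform(0,1)$. The class $\mathcal{G}$ consists of the functions
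\[
G(z)=c\ind{z>0}+\gamma_0z+\int_0^\infty(1-e^{-rz})\,\nu(dr),
\]
where $c,\gamma_0\ge0$ and $\nu$ is a measure on $(0,\infty)$ with $\int\min\{r,1\}\,\nu(dr)<\infty$.

\subsection{Prior Work}

\paragraph{Approximate Sampling.}
Cohen~\cite{Cohen17} estimated $G(\x)$ by making a fixed number of \emph{replicas} of each index and weighting each replica by a truncated tail of $\nu$, evaluated at an exponential variable. Cohen and Geri~\cite{CG19} built samplers on these weights. Their sampling probabilities are approximate, and improve with the number of replicas. We use the same weights, without truncation.

\paragraph{Exact Sampling.}
Pettie and Wang~\cite{PW25} gave exact samplers for all of $\mathcal{G}$. They invoke the \Levy-Khintchine theorem~\cite{Sato99} for a non-negative \Levy{} process $(Z_t)$ with $\E e^{-zZ_t}=e^{-tG(z)}$, and score updates with the \emph{level function} $\inf\{t\mid\pr(Z_t\ge a)\ge b\}$. Their later account~\cite[\S1.4]{PWunified} derives the two-word sampler more briefly, by scoring an update with the time at which a path of $(Z_t)$ crosses an exponential threshold. That is the simplest earlier proof we know of, and it too relies on \Levy-Khintchine for the existence of $(Z_t)$.

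\paragraph{Poisson Races.}
Dividing the points of a Poisson process by random weights is a classical device. It underlies de Haan's representation of max-stable processes~\cite{deHaan84} and the sampling schemes of Maddison~\cite{Maddison16} and Li and El~Gamal~\cite{LE18}. The closest probabilistic work is that of Mai~\cite{Mai18} on extreme-value copulas. He gives a bijection between weight distributions and \Levy{} measures, and the variable $X_t$ in our proof of \cref{lem:level} is, apart from the drift, his $H_t$.

\subsection{New Results}

Our contribution is a simpler proof of the two main theorems of~\cite{PW25}. It comes from observing that Cohen's replicas give an \emph{exact} sampler once they are placed at the points $T_1<T_2<\cdots$ of a unit-rate Poisson process.

Define the \emph{tail function} of $G\in\mathcal{G}$ by
\[
w(a)=c+\nu\big((a,\infty)\big),\qquad a>0.
\]
It is finite and non-increasing. The \ReplicaSampler{} (\cref{alg:replica}) needs only $w$ and $\gamma_0$. Throughout, a positive number divided by $0$ is $\infty$.

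\begin{algorithm}[H]
\caption{\ReplicaSampler}\label{alg:replica}
{\bfseries Specifications:} The sketch is one pair $(v_*,h_*)$, which starts as $(\perp,\infty)$.\vspace{.2cm}
\begin{algorithmic}[1]
\Procedure{\Update}{$v,\Delta$}
\State Read the Poisson points $T_1<T_2<\cdots$ from $H(v)$. \Comment{Same for all updates to $v$}
\State Draw fresh, independent $Y_0,Y_1,Y_2,\ldots\sim\Exp(\Delta)$.
\State $h\gets\min\big\{Y_0/\gamma_0,\ \inf_{j\ge1}T_j/w(Y_j)\big\}$
\If{$h<h_*$}
\State $(v_*,h_*)\gets(v,h)$
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Two-word sampler; cf.\ {\cite[Theorem 1]{PW25}}]\label{thm:two-word}
Every $G\in\mathcal{G}$ has an exact $G$-sampler that stores a single pair $(v_*,h_*)$, namely \ReplicaSampler. Moreover, $h_*\sim\Exp(G(\x))$.
\end{theorem}

The universal sketch (\cref{alg:pareto}) is that of Pettie and Wang, who credit Cohen~\cite{Cohen18} with an earlier use of the Pareto frontier. A tuple $(a,b,v)$ \emph{dominates} a different tuple $(a',b',v')$ if $a\le a'$ and $b\le b'$.

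\begin{algorithm}[H]
\caption{\ParetoSampler{}~\cite{PW25}}\label{alg:pareto}
{\bfseries Specifications:} The sketch is a set $S$ of tuples, which starts empty. The function $\ell_G$ is supplied by \cref{lem:level}.\vspace{.2cm}
\begin{algorithmic}[1]
\Procedure{\Update}{$v,\Delta$}
\State Draw a fresh $Y\sim\Exp(\Delta)$.
\State Insert $(Y,H(v),v)$ into $S$, then delete all dominated tuples.
\EndProcedure
\Procedure{\Sample}{$G$}
\State \Return the index $v$ of the tuple $(a,b,v)\in S$ with the least $\ell_G(a,b)$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Universal sampler; cf.\ {\cite[Theorem 2]{PW25}}]\label{thm:universal}
\ParetoSampler{} is an exact $G$-sampler for every $G\in\mathcal{G}$. The probability that $|S|$ ever reaches $s$ during $m$ updates is at most $m(n+1)2^{-s}$. In particular, if $m=\poly(n)$ then the maximum space is $O(\log n)$ words with probability $1-1/\poly(n)$.
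\end{theorem}

Both theorems rest on the following well-known fact, which converts unbiased estimates of a number into an exponential variable with exactly that rate.

\begin{lemma}[Poisson race]\label{lem:race}
Let $W_1,W_2,\ldots\ge0$ be i.i.d.\ with finite mean $\mu$, and independent of $(T_j)$. Then $\inf_{j\ge1}T_j/W_j\sim\Exp(\mu)$.
\end{lemma}

In~\cite{PW25} the two-word sampler is a consequence of the next lemma, which is in turn a consequence of \Levy-Khintchine. We go in the opposite direction and deduce the lemma from the two-word sampler. It is needed only for \cref{thm:universal}.

\begin{lemma}[Level functions; cf.\ {\cite[Lemma 1]{PW25}}]\label{lem:level}
For each $G\in\mathcal{G}$ there is a function $\ell_G$ on $(0,\infty)\times(0,1)$, non-decreasing in both arguments, such that $\ell_G(A,U)\sim\Exp(G(z))$ whenever $z>0$ and $A\sim\Exp(z)$, $U\sim\Uniform(0,1)$ are independent.
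\end{lemma}

\subsection{Organization}

\Cref{sec:prelim} lists the two facts we assume, and \cref{sec:proofs} contains the whole proof. \Cref{sec:examples} gives examples, and \cref{sec:conclusion} compares the proof with the earlier ones.

\section{Exponential Variables and the Poisson Process}\label{sec:prelim}

We write $E\sim\Exp(\lambda)$ if $\pr(E\ge t)=e^{-\lambda t}$ for all $t>0$, so $\Exp(0)$ is the constant $\infty$. The following facts are standard; see, e.g., \cite{Kingman93} for the second.

\begin{description}
\item[Minima.] If $E_i\sim\Exp(\lambda_i)$, $i\in[k]$, are independent and $\lambda=\sum_i\lambda_i$, then $\min_iE_i\sim\Exp(\lambda)$. If $\lambda>0$, the minimizer is almost surely unique, and is $i$ with probability $\lambda_i/\lambda$.
\item[Poisson Points.] Let $T=(T_1,T_2,\ldots)$ be the partial sums of i.i.d.\ $\Exp(1)$ variables. Those $T_j$ that fall in $[0,L]$ are distributed as $N\sim\Poisson(L)$ independent uniform points of $[0,L]$.
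\end{description}

The binary digits of $H(v)$ can be dealt out to form infinitely many independent uniform variables. This is how Line 2 of \cref{alg:replica} gives each index its own independent copy of $T$.

\section{Proofs of Lemmas \ref{lem:race} and \ref{lem:level} and Theorems \ref{thm:two-word} and \ref{thm:universal}}\label{sec:proofs}

\begin{proof}[Proof of \cref{lem:race}]
Fix $t>0$ and call the point $T_j$ \emph{early} if $T_j<tW_j$. A uniform point of $[0,L]$ with its own weight is early with probability $p=\E\min\{tW_1,L\}/L$. Hence $[0,L]$ contains no early point with probability
\[
\E(1-p)^N=e^{-Lp}=e^{-\E\min\{tW_1,L\}}.
\]
Letting $L\to\infty$ gives $\pr(\inf_jT_j/W_j\ge t)=e^{-t\mu}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:two-word} (\ReplicaSampler)]
Fix $v$ with $z=\x(v)>0$, and let $A_j$ be the least $Y_j$ drawn over all updates to $v$. Then $A_0,A_1,\ldots$ are i.i.d.\ $\Exp(z)$ and independent of $T$. Each term in Line 4 is non-decreasing in its $Y_j$, so the least score produced by $v$ is
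\begin{equation}\label{eq:score}
h_v=\min\Big\{A_0/\gamma_0,\ \inf_{j\ge1}T_j/w(A_j)\Big\}.
\end{equation}
Exchanging expectation and integral (the integrand is non-negative),
\[
\E\,w(A_j)=c+\int_0^\infty\pr(A_j<r)\,\nu(dr)=c+\int_0^\infty(1-e^{-rz})\,\nu(dr)=G(z)-\gamma_0z.
\]
By \cref{lem:race} the infimum in (\ref{eq:score}) is $\Exp(G(z)-\gamma_0z)$. It is independent of $A_0/\gamma_0\sim\Exp(\gamma_0z)$, so $h_v\sim\Exp(G(z))$. Distinct indices use independent randomness, and the sketch holds the pair $(v,h_v)$ with the least $h_v$. The fact on minima now gives both claims.
\end{proof}

This completes the two-word sampler. To pass to the universal one, we use the fact that independent exponentials clear a list of hurdles with the same probability that a single exponential clears their sum.

\begin{proof}[Proof of \cref{lem:level}]
Write (\ref{eq:score}) as $h_v=\inf_{j\ge0}f_j(A_j)$, where $f_0(a)=a/\gamma_0$ and $f_j(a)=T_j/w(a)$ for $j\ge1$. Since $f_j$ is non-decreasing, for $t>0$ the set $\{a>0\mid f_j(a)<t\}$ is an interval starting at $0$, of some length $L_j(t)\in[0,\infty]$. The sum $X_t=\sum_{j\ge0}L_j(t)\in[0,\infty]$ is determined by $T$, is non-decreasing in $t$, and does not involve $z$. Taking $A$ and $U$ independent of $T$, we have
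\[
\pr(A>X_t\mid T)=e^{-zX_t}=\prod_{j\ge0}e^{-zL_j(t)}=\prod_{j\ge0}\pr(f_j(A_j)\ge t\mid T)=\pr(h_v\ge t\mid T).
\]
We already know that $h_v\sim\Exp(G(z))$, so averaging over $T$ gives
\begin{equation}\label{eq:hurdle}
\pr(A>X_t)=e^{-tG(z)}.
\end{equation}
It remains to take a quantile, as in~\cite{PW25}. Let $F_t(a)=\pr(X_t\ge a)$ and
\[
\ell_G(a,b)=\inf\{t>0\mid F_t(a)\ge b\}.
\]
Raising $a$ or $b$ shrinks this set, so $\ell_G$ is non-decreasing in both. As $F_t$ is non-decreasing in $t$,
\[
\{\ell_G(A,U)>t\}\ \subseteq\ \{F_t(A)<U\}\ \subseteq\ \{\ell_G(A,U)\ge t\}.
\]
The middle event has probability $1-\E F_t(A)=\pr(A>X_t)=e^{-tG(z)}$. The outer events have equal probability for all but countably many $t$, so $\ell_G(A,U)\sim\Exp(G(z))$.
\end{proof}

\begin{proof}[Proof of \cref{thm:universal} (\ParetoSampler)]
We follow~\cite{PW25}, with a direct calculation in place of their Chernoff bound. Fix a prefix of the stream. For each of the $k\le n$ indices $v$ seen so far, let $A_v\sim\Exp(\x(v))$ be the least $Y$ drawn for $v$, and let $P_v=(A_v,H(v),v)$. Almost surely there are no ties among the $Y$s or among the hash values. Domination is transitive and $P_v$ dominates every other tuple of $v$, so $S$ is the set of undominated $P_v$.

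By \cref{lem:level} the scores $\ell_G(A_v,H(v))\sim\Exp(G(\x(v)))$, and they are independent. Their minimizer $v_*$ is therefore almost surely unique and is an exact $G$-sample. A tuple dominating $P_{v_*}$ would have a score at least as small, so there is none. Thus $P_{v_*}\in S$ and $\Sample(G)$ returns $v_*$.

For the space bound, condition on $(A_v)$ and list the $P_v$ by increasing $A_v$. Let $R_i\in[i]$ be the rank of the $i$th hash value among the first $i$. The $i$th tuple is in $S$ exactly when $R_i=1$. The sequences $(R_1,\ldots,R_k)$ are in bijection with the $k!$ equally likely orderings of the hash values, so the $R_i$ are independent and uniform, and
\[
\E\,2^{|S|}=\prod_{i=1}^k\Big(1+\frac1i\Big)=k+1\le n+1.
\]
Markov's inequality gives $\pr(|S|\ge s)\le(n+1)2^{-s}$, and a union bound over the $m$ prefixes finishes the proof.
\end{proof}

\begin{remark}[The original algorithms]\label{rem:original}
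The proof also covers the algorithms of~\cite{PW25} exactly as written. By (\ref{eq:hurdle}), $\E e^{-zX_t}=e^{-tG(z)}$ for all $z>0$. A Laplace transform determines a law on $[0,\infty]$, so $X_t$ has the law of their $Z_t$ for each $t$, and our $\ell_G$ is their level function. Their two-word sampler scores an update by $\ell_G(Y,H(v))$ with $Y\sim\Exp(\Delta)$. By monotonicity it retains the minimizer of $\ell_G(A_v,H(v))$, which was just shown to be an exact $G$-sample.
\end{remark}

\begin{remark}[Update time]
The theorems, here and in~\cite{PW25}, bound memory and not time. If $w\le B$, Line 4 of \cref{alg:replica} can stop as soon as $T_j/B$ exceeds the best score so far. For unbounded $w$ we treat the infimum as a function evaluation, as~\cite{PW25} treats $\ell_G$. \Cref{rem:original} gives the version with a single exponential per update.
\end{remark}

\section{Deriving the Tail Functions}\label{sec:examples}

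A tail function is read directly from $\nu$. Those in \cref{ex:cap,ex:fp} also arise in Cohen's estimators~\cite{Cohen17}.

\begin{example}[$F_0$- and $F_1$-samplers]
For $G(z)=\ind{z>0}$ we have $w\equiv1$ and $h=T_1$, which is min-hashing~\cite{Cohen97}. For $G(z)=z$ we have $w\equiv0$ and $h=Y_0$, which is a weighted form of reservoir sampling~\cite{Vitter85}.
\end{example}

\begin{example}[Soft cap sampler]\label{ex:cap}
For $G(z)=1-e^{-\tau z}$ the measure $\nu$ is a unit mass at $\tau$, so $w(a)=\ind{a<\tau}$. The score is the first $T_j$ for which $Y_j<\tau$.
\end{example}

\begin{example}[$F_p$- and log-samplers]\label{ex:fp}
For $G(z)=z^p$ with $p\in(0,1)$ we have $w(a)=a^{-p}/\Gamma(1-p)$. A common factor does not affect $v_*$, so the score
\[
h=\inf_{j\ge1}T_jY_j^{\,p}
\]
gives an exact $F_p$-sampler, with no reference to stable distributions. For $G(z)=\log(1+z)$ the tail function is $w(a)=\int_a^\infty r^{-1}e^{-r}\,dr$.
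\end{example}

\Cref{lem:race} accepts any non-negative unbiased estimate, so the method also reaches weights that are not the Laplace exponent of any \Levy{} process.

\begin{example}[Hard cap sampler]\label{ex:hard}
Let $G(z)=\min\{z,1\}$, which is not smooth and so not in $\mathcal{G}$. We use the sample-and-hold estimator; see~\cite{Cohen18}. Each replica of $v$ \emph{wakes} when $\x(v)$ passes its own $\Exp(1)$ threshold, and then counts the excess $y$. By memorylessness a sleeping replica needs no storage. Give it weight $W=0$ while asleep and $W=G(y)+\ind{y<1}\in[1,2]$ once awake. When $\x(v)=z$,
\[
\E W=\int_0^z e^{y-z}\big(G(y)+G'(y)\big)\,dy=\Big[e^{y-z}G(y)\Big]_{y=0}^{z}=G(z).
\]
By \cref{lem:race}, the index owning the replica with the least $T_j/W$ is an exact $G$-sample. Let $T_{\min}$ be the first awake point over all indices. Only awake points in $[T_{\min},2T_{\min}]$ can win, and $T_{\min}$ never increases, so it is enough to store these. At any fixed time the awake points form a Poisson process of some rate $\lambda$, so the expected number stored is $1+\lambda\,\E T_{\min}=2$.
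\end{example}

\section{Conclusion}\label{sec:conclusion}

Earlier proofs of \cref{thm:two-word} obtain a \Levy{} process from the \Levy-Khintchine theorem and then invert either its distribution~\cite{PW25} or its path~\cite{PWunified}. Here both steps disappear, and what remains is one expectation and the chance that a Poisson process has no early point. For \cref{thm:universal} we keep the quantile and the Pareto frontier of~\cite{PW25}, but the identity (\ref{eq:hurdle}) that \Levy-Khintchine supplied is now read off from \cref{thm:two-word}. The extensions in~\cite{PW25} to sampling without replacement and to sampling circuits use \Levy{} processes only through level functions, so they can be based on this proof as well.

Pettie and Wang conjecture that only functions in $\mathcal{G}$ have perfect samplers of $O(\log n)$ bits. \Cref{ex:hard} uses $O(1)$ words only in expectation, so it does not settle the question. It would be interesting to know whether the hard cap can be sampled in $O(1)$ words in the worst case.

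\end{document}
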